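\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{introdefn}{Definition}
\newtheorem{intrormk}{Remark}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exm}[lem]{Example}

\newcommand{\tv}[1]{\lVert #1\rVert_{\mathsf{TV}}}
\newcommand{\nrm}[1]{\lVert #1\rVert_{\sigma}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Law}{\mathcal L}
\newcommand{\LL}{\mathbb L}
\newcommand{\dTV}{d_{\mathsf{TV}}}
\newcommand{\dP}{d_{\mathsf{Pois}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\ns}{n_\star}
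\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Dob}{Dob}

\title{\sffamily Poisson Profiles for Bernoulli--Laplace Urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Olesker-Taylor and Schmid showed that the Bernoulli--Laplace urn with $n$ balls, $k$ of them red, has a Gaussian, Poissonian or Gumbel limit profile, depending on $k/\sqrt n$. We strengthen their theorem in two directions.
\begin{itemize}[noitemsep]
\item The distance to equilibrium at time $t$ is
$\tv{\Pois(k^2/n+ke^{-2t/n})-\Pois(k^2/n)}$,
up to an error whose supremum over $t\ge0$ has exact order $1/k+1/\sqrt n$. This holds for every $k\le\frac12n$.
\item A Poisson formula persists for any bounded number of large urns and colour classes, with arbitrary relative sizes, initial state and schedule of exchanges. It needs only that time can be cut into two intervals, on each of which a single ball mixes.
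\end{itemize}
Consequently, if boundedly many large urns trade boundedly many labelled balls at a time, at any irreducible rates, then there is cutoff. We also find the profile of the two-urn chain with any number of swaps per step.
\end{abstract}

\begin{quote}\small
\emph{Keywords:} cutoff, limit profile, Bernoulli--Laplace, Poisson approximation

\emph{MSC 2020 subject classifications:} 60J10, 60J27, 60C05, 60F05
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the \emph{Bernoulli--Laplace urn}, balls are traded at random between two containers whose sizes never change. Diaconis and Shahshahani \cite{DS87} proved that equilibrium is reached abruptly, a phenomenon known as \emph{cutoff}. Olesker-Taylor and Schmid \cite[Theorem~A]{OS} found the shape of the transition, the \emph{limit profile}. There are three shapes, according to the proportion of red balls. Each is derived from its own scaling limit, without a rate of convergence.

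We show that the three profiles are limits of a single distance between Poisson laws, and we determine the exact order of the error in this formula. We then show that a formula of the same kind holds far beyond the classical model. There may be several urns of very different sizes, and they may exchange any number of balls at once, by rules that need be neither reversible nor constant in time.

\subsection{Model and Main Results}

For a Markov chain with equilibrium $\pi$, let $\dTV(t)$ be the total-variation distance between its time-$t$ law and $\pi$, maximised over the initial state. Let $\tmix(\varepsilon)=\inf\{t:\dTV(t)\le\varepsilon\}$. A sequence of chains has \emph{cutoff} if $\tmix(\varepsilon)/\tmix(1-\varepsilon)\to1$ for all $\varepsilon\in(0,1)$.

\begin{introdefn}[Bernoulli--Laplace Urn]
Let $1\le k\le\frac12n$. Of $n$ balls, $k$ are red. One urn holds $k$ balls and another holds $n-k$. At rate $1$, two balls are drawn, independently and uniformly, and trade places. The state $X_t$ is the number of red balls in the first urn.
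\end{introdefn}

\begin{introthm}[Optimal Error for Two Urns]\label{thm:A}
Let $\dP(t)=\tv{\Pois(k^2/n+ke^{-2t/n})-\Pois(k^2/n)}$. There are absolute constants $c,C,n_0>0$ such that, for all $n\ge n_0$ and all $1\le k\le\frac12n$,
\[
c\Bigl(\frac1k+\frac1{\sqrt n}\Bigr)\le\sup_{t\ge0}\,\bigl|\dTV(t)-\dP(t)\bigr|\le C\Bigl(\frac1k+\frac1{\sqrt n}\Bigr).
\]
\end{introthm}

\begin{intrormk}
This contains \cite[Theorem~A]{OS}. The Poissonian case $k\asymp\sqrt n$ is immediate. In the other two cases, the Berry--Esseen theorem and the bound $\P(\Pois(k^2/n)\ne0)\le k^2/n$ give
\begin{align*}
\dTV(\tfrac14n\log n+\theta n)&=\tv{N(e^{-2\theta},1)-N(0,1)}+\mathcal O_\theta(\sqrt n/k),\\
\dTV(\tfrac12n\log k+\theta n)&=1-\exp(-e^{-2\theta})+\mathcal O(1/k+k^2/n).
\end{align*}
\end{intrormk}

We now define the general model.

\begin{introdefn}[Urn System]
There are $d\ge2$ urns, of sizes $n_1,\dots,n_d$, and $m\ge2$ colours, carried by $r_1,\dots,r_m$ balls. The total number of balls is $N$. The state is the $m\times d$ table $X_t$ whose $(a,j)$ entry counts the balls of colour $a$ in urn $j$.

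A \emph{move} is a $d\times d$ matrix $A$ of non-negative integers whose $i$-th row and $i$-th column both sum to $n_i$. To perform it, split each urn $i$, independently and uniformly, into parts of sizes $A_{i1},\dots,A_{id}$, and send the $j$-th part to urn $j$. There are two basic schedules.
\begin{itemize}[noitemsep]
\item A \emph{deterministic} schedule performs a prescribed move at each positive integer time. It is \emph{constant} if the move is always the same. We set $K=1$, however large the moves are.
\item A \emph{Poisson} schedule performs each move at its own rate. We let $K\ge1$ bound the number of balls that change urn in any move of positive rate.
\end{itemize}
The equilibrium $\pi$ is the law of the table when the balls are placed uniformly at random.
\end{introdefn}

Write $p_a=r_a/N$ and $q_j=n_j/N$. The mean of $\pi$ is $\mu_{aj}=Np_aq_j$. Let $\ns$ be the least of all the $r_a$ and $n_j$. A single ball follows a Markov chain on the urns, for which $q$ is invariant. Let $P_{u,t}$ be its transition matrix from time $u$ to time $t$, and let $P^*_{u,t}(j,i)=n_iP_{u,t}(i,j)/n_j$ be the time reversal. Set
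\[
h_t=\min_{0\le u\le t}\ \max_{1\le v\le d}\ \max\bigl\{\tv{P^*_{0,u}(v,\cdot)-q},\ \tv{P_{u,t}(v,\cdot)-q}\bigr\}.
\]
Thus $h_t$ is small when $[0,t]$ can be cut in two so that one ball mixes on each piece. For a non-negative matrix $M$, let $\Pois(M)$ be the law of a matrix of independent Poisson variables with means $M_{aj}$.

\begin{introthm}[Limit Profile for Urn Systems]\label{thm:B}
Fix any initial table $X_0$ and any time $t$, and let $M=X_0P_{0,t}$. The following hold with an absolute constant $C$.
\begin{enumerate}[label=(\alph*)]
\item For every deterministic or Poisson schedule,
\[
\Bigl|\tv{\Law(X_t)-\pi}-\tv{\Pois(M)-\Pois(\mu)}\Bigr|\le C(Kmd)^3(h_t+1/\ns)^{1/10}.
\]
\item Suppose that the sequence of moves is first sampled from an arbitrary law, and then performed. Compute $M$ and $h_t$ from the sampled sequence. Then, for every $h\ge0$,
\[
\Bigl|\tv{\Law(X_t)-\pi}-\tv{\E[\Pois(M)]-\Pois(\mu)}\Bigr|\le C(md)^3(h+1/\ns)^{1/10}+C\,\P(h_t>h).
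\]
\end{enumerate}
\end{introthm}

For time-homogeneous schedules, no assumption on $h_t$ is needed. Call a system \emph{balanced} if $m=d$ and $r_i=n_i$ for all $i$; the urns may still have different sizes. Its distance $\dTV$ is also that of the chain with labelled balls (Lemma~\ref{lem:worst}). Write $P_t=P_{0,t}$, and define $\gamma\in[0,\infty]$ by letting $e^{-\gamma}$ be the spectral radius of $P_1$ on row vectors of sum zero. Set
\[
M(t)=\bigl(n_iP_t(i,j)\bigr)_{i,j},\qquad H(t)=\sum_{i,j}\Bigl(\sqrt{M_{ij}(t)}-\sqrt{\mu_{ij}}\Bigr)^2,\qquad t_\star=\inf\{t:H(t)\le1\}.
\]

\begin{introthm}[Profile and Cutoff for Homogeneous Systems]\label{thm:C}
Consider a balanced system with a Poisson or a constant schedule.
\begin{enumerate}[label=(\alph*)]
\item For all $t\ge0$ in the Poisson case, and all integers $t\ge2d-2$ in the constant case,
\[
\Bigl|\dTV(t)-\tv{\Pois(M(t))-\Pois(\mu)}\Bigr|\le C_dK^3\,\ns^{-1/(240d)},
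\]
where $C_d$ depends only on $d$.
\item Suppose that $d$ and $K$ are bounded, $\gamma>0$ and $\ns\to\infty$. Fix $\varepsilon\in(0,1)$. Then $\tmix(\varepsilon)=t_\star+\mathcal O(1/\gamma)$ in the Poisson case, and $\tmix(\varepsilon)=t_\star+\mathcal O(1+1/\gamma)$ in the constant case. Moreover, $\gamma t_\star\ge\frac12\log(\ns/4)$. In particular, the Poisson case always has cutoff.
\end{enumerate}
\end{introthm}

The rates and the relative sizes of the urns may vary arbitrarily along the sequence. For two urns we obtain the same formula as in Theorem~\ref{thm:A}, for every swap size.

\begin{introcor}[Many Swaps]\label{cor:D}
Consider the balanced system in which urns of sizes $k\le n-k$ swap $\ell\le k$ balls at every step. Let $\beta=1-\ell n/(k(n-k))$. As $k\to\infty$, uniformly in $n$, $\ell$ and $t\ge2$,
\[
\dTV(t)=\tv{\Pois(k^2/n+k|\beta|^t)-\Pois(k^2/n)}+o(1).
\]
\end{introcor}

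\begin{intrormk}
Suppose that all urns have size $\ns\to\infty$, and let $J$ be the all-ones matrix. For bounded $d$, normal approximation turns the Poisson distance in Theorem~\ref{thm:C} into
\begin{equation}\label{eq:gauss}
2\Phi\bigl(\tfrac12\sqrt{\ns d}\,\lVert P_t-J/d\rVert_{\mathrm F}\bigr)-1+o(1),
\end{equation}
where $\Phi$ is the standard normal distribution function and $\lVert\cdot\rVert_{\mathrm F}$ is the Frobenius norm. If the matrices $P_t$ are normal, then the error in Theorem~\ref{thm:C}(a) tends to zero even for $d,K\le\ns^c$, with $c>0$ absolute; see \S\ref{sec:hom}.
\end{intrormk}

\begin{intrormk}
Unlike Theorem~\ref{thm:A}, Theorem~\ref{thm:B} makes no claim to an optimal error. Some dependence on $h_t$ is necessary: one swap of half of two equal urns gives $M=\mu$, yet the state is deterministic. Some restriction on $d$ is necessary too, as the formula fails for $d=\ns$ even when $h_t=0$ (Example~\ref{ex:square}). We do not know the largest range of $d$ in which it holds.
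\end{intrormk}

\subsection{Related Work on the Bernoulli--Laplace Model}

Cutoff for the classical urn was proved algebraically in \cite{DS87}, and by coupling by Lacoin and Leblond \cite{LL}. The chain with many swaps was studied by Nestoridi and White \cite{NW}. Eskenazis and Nestoridi \cite{EN} proved cutoff for two equal urns when $\ell=o(n)$, with a window of order at most $(n/\ell)\log\log n$. Alameda et al.\ \cite{ABB} treated $\ell\asymp n$, and Griffin et al.\ \cite{GHH} allowed unequal sizes. These papers do not determine the profile. Corollary~\ref{cor:D} does, and it removes the factor $\log\log n$.

Scarabotti \cite{Sca} proved cutoff for many equal urns with mean-field swaps. Goenka, Hermon and Schmid \cite{GHS} introduced a model with $d$ equal urns, in which one ball is drawn from each urn and the drawn balls are permuted at random. This is a Poisson schedule with $K\le d$. They proved cutoff for fixed $d$ under a lower bound on the Cheeger constant of the one-ball chain, and noted that their method needs such a bound. Theorem~\ref{thm:C} removes it for their balanced model, and also allows unequal urns.

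\subsection{Previous Work Establishing Limit Profiles}

Teyssier \cite{Tey} found the profile of random transpositions, and Jain and Sawhney \cite{JS} approximated the law of that walk itself. Building on \cite{JS}, Shen \cite{Shen} obtained the profile of Scarabotti's model. His result is specific to equal urns and mean-field swaps, but it allows any number of urns, which ours does not. For exclusion processes on other graphs, see the recent papers \cite{Chen,HKS}.

The closest work to Theorems~\ref{thm:B} and~\ref{thm:C} is that of Goenka and Prodromidis \cite{GP}. They extend the diffusion method of \cite{OS} to the balanced model of \cite{GHS}, with $d$ and the law of the permutation fixed. They obtain a Gaussian profile under two spectral conditions. They also locate the mixing time in general, and give an example whose distance oscillates. Formula \eqref{eq:gauss} covers their setting without the spectral conditions.

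\subsection{Methods}

We use no scaling limit of the dynamics. For Theorem~\ref{thm:B}, we cut the time interval once. At the cut, each ball has a colour and a future destination, and within each urn these are matched uniformly at random. Only the first two moments of the two sets of counts turn out to matter. They can therefore be replaced by the counts of independent labels, which leads to Poisson variables.

We phrase the comparison through Markov kernels in both directions, as in Le Cam's theory of experiments \cite{LC}. The passage from Wasserstein to total-variation bounds, and the use of an exchangeable pair to prove smoothness, follow ideas of R\"ollin and Ross \cite{RR}.

For Theorem~\ref{thm:A}, we use that $X_t$ is a sum of independent Bernoulli variables, a consequence of the work of Borcea, Br\"and\'en and Liggett \cite{BBL,Lig}. Such sums are classically approximated by translated Poisson laws; see, for example, \cite{BX}. We dilate the Poisson law instead, by a factor that is the same at time $t$ and in equilibrium.

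\subsection{Outline of Proof}

\begin{itemize}[noitemsep]
\item[\S\ref{sec:red}] We write the state of an urn system as a composition of two independent tables.
\item[\S\ref{sec:gen}] We compare such compositions with Poisson matrices, and prove Theorem~\ref{thm:B}.
\item[\S\ref{sec:hom}] We deduce Theorem~\ref{thm:C} and Corollary~\ref{cor:D}, and give two examples.
\item[\S\ref{sec:two}] We prove Theorem~\ref{thm:A}. From the earlier sections, this uses only Lemma~\ref{lem:worst}.
\end{itemize}

\subsection{Notation}

We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$. The constants $c,C>0$ may change from line to line. The law of $X$ is $\Law(X)$, and $\varphi$ is the standard normal density. A subscript $+$ denotes a sum over that index.

\section{Reduction to a Composition of Tables}\label{sec:red}

We begin with a known observation; compare \cite[Lemma~1.6]{GHS}.

\begin{lem}\label{lem:worst}
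In a balanced system, $\dTV(t)$ is attained by the start in which urn $i$ holds all balls of colour $i$. It equals the distance to equilibrium of the chain with labelled balls.
\end{lem}

\begin{proof}
Label the balls. The law of their positions at time $t$ is invariant under permuting balls that started in the same urn, and so is the uniform law. Hence both laws are uniform conditionally on the table of initial and current urns. The labelled distance therefore equals the distance from the stated start. The chain from any other start is a function of the labelled chain.
\end{proof}

\begin{lem}\label{lem:var}
Consider a deterministic or Poisson schedule, and fix the positions at time $u\le t$. For any set $S$ of balls and any set $I$ of urns, the number of balls of $S$ lying in $I$ at time $t$ has variance at most $K$ times its mean.
\end{lem}

\begin{proof}
For each ball $b$, let $\mathcal M^b_{u'}$ be the probability that $b$ lies in $I$ at time $t$, given the history up to time $u'$. This martingale equals $P_{u',t}(v,I)$, where $v$ is the current urn of $b$. Since $\mathcal M^b_t$ is an indicator, it is enough to show that $\Var(\sum_{b\in S}\mathcal M^b_t)\le K\sum_{b\in S}\Var(\mathcal M^b_t)$.

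In a deterministic step, the increments of two balls in different urns are conditionally independent. Those of two balls in the same urn are two draws without replacement from one population, so they are non-positively correlated. For a Poisson schedule, the martingales have finite variation and at most $K$ of them jump at once. By Cauchy--Schwarz, the quadratic variation of their sum is at most $K$ times the sum of their quadratic variations.
\end{proof}

\begin{defn}[Composite Table]
Let $U$ be an $m\times d$ table with margins $(r_a)$ and $(n_v)$, and let $V$ be a $d\times d$ table with margins $(n_v)$ and $(n_j)$. Given $U$ and $V$, choose the following words of length $n_v$, for each $v$, independently and uniformly: a word $\xi_v$ in which each letter $a$ appears $U_{av}$ times, and a word $\zeta_v$ in which each letter $j$ appears $V_{vj}$ times. Set
\[
Y_{avj}=\#\{i:\xi_{vi}=a,\ \zeta_{vi}=j\}\qquad\text{and}\qquad(U\circ V)_{aj}=\textstyle\sum_vY_{avj}.
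\]
A random table is \emph{$(K,h)$-composite} if it has the law of $U\circ V$ for independent random tables $U$ and $V$ with the following properties.
\begin{itemize}[noitemsep]
\item Every entry of $U$ and $V$ has variance at most $K$ times its mean.
\item The numbers $p_{va}=\E U_{av}/n_v$ and $q_{vj}=\E V_{vj}/n_v$ satisfy $|p_{va}-p_a|\le h$ and $|q_{vj}-q_j|\le h$.
\end{itemize}
\end{defn}

Since $\sum_vn_vp_{va}=r_a$ and $\sum_vn_vq_{vj}=n_j$, the mean $M$ of such a table satisfies
\begin{equation}\label{eq:mean}
M_{aj}=\textstyle\sum_vn_vp_{va}q_{vj}\qquad\text{and}\qquad|M_{aj}-\mu_{aj}|\le h\min\{r_a,n_j\}.
\end{equation}

\begin{lem}\label{lem:comp}
For a deterministic or Poisson schedule, $X_t$ is $(K,h_t)$-composite, with mean $X_0P_{0,t}$. A table with law $\pi$ is $(1,0)$-composite.
\end{lem}

\begin{proof}
Let $u$ attain the minimum in $h_t$. Let $U=X_u$, and let $V_{vj}$ count the balls that are in urn $v$ at time $u$ and in urn $j$ at time $t$. The dynamics after time $u$ is independent of the past and symmetric in the balls of each urn. So $V$ is independent of $U$, and $X_t$ has the law of $U\circ V$. Lemma~\ref{lem:var} gives the variance bounds. Finally, $q_{vj}=P_{u,t}(v,j)$, and $p_{va}$ and $p_a$ are the means of the function $i\mapsto (X_0)_{ai}/n_i\in[0,1]$ under $P^*_{0,u}(v,\cdot)$ and $q$, respectively.

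For $\pi$, place the balls uniformly twice in succession. The entries of $U$ and $V$ are then hypergeometric, so their variances are at most their means.
\end{proof}

\section{Limit Profile for Urn Systems}\label{sec:gen}

Throughout this section, $X=U\circ V$ is $(K,h)$-composite with mean $M$. Set
\[
\Lambda=Kmd,\qquad\delta=h+1/\ns,\qquad R=\delta^{-1/10},\qquad\sigma_{aj}=\sqrt{1+\mu_{aj}}.
\]
We assume that $\Lambda^3\delta^{1/10}\le1$, as Theorem~\ref{thm:B} is trivial otherwise. In particular, $R\ge1$ and $h\le1/(2md)$. We call $X$ \emph{near} if $|M_{aj}-\mu_{aj}|\le R\sigma_{aj}$ for all $a$ and $j$.

\begin{proof}[Outline of Proof]
A Poisson matrix with mean $M$ differs from $X$ mainly in having random margins. We show that it is close in Wasserstein distance to $X$ plus an independent correction of the margins, whose law does not depend on $M$. A smoothness estimate upgrades this to total variation. Adding and removing the correction then gives Markov kernels in both directions.
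\end{proof}

\subsection{Coupling with a Poisson Matrix}

For a real $m\times d$ matrix $x$, define
\[
(\Pi x)_{aj}=x_{a+}q_j+p_ax_{+j}-p_aq_jx_{++}\qquad\text{and}\qquad\nrm x=\textstyle\sum_{a,j}|x_{aj}|/\sigma_{aj}.
\]
The linear map $\Pi$ fixes every matrix of the form $(f_aq_j+p_ag_j)_{a,j}$. It sends $X$, $M$ and $\mu$ to $\mu$. Each of $q_j\sigma_{aj'}$, $p_a\sigma_{a'j}$ and $p_aq_j\sigma_{a'j'}$ is at most $\sigma_{aj}$, so
\begin{equation}\label{eq:Pi}
\nrm{\Pi x}\le3md\,\nrm x.
\end{equation}

\begin{lem}\label{lem:couple}
We can couple $X$ with $Z\sim\Pois(M)$ and a random matrix $G$ so that $G$ is independent of $X$, $\Pi G=G$, and $E=Z-X-G$ satisfies
\[
\E|E_{aj}|\lesssim K\sqrt d\,\delta^{1/4}\sqrt{1+\mu_{aj}+M_{aj}}\qquad\text{for all $a$ and $j$}.
\]
\end{lem}

\begin{proof}
For each $v$, take infinite sequences $\hat\xi_v$ and $\hat\zeta_v$ of iid letters, with laws $(p_{va})_a$ and $(q_{vj})_j$, and take $\tilde n_v\sim\Pois(n_v)$. Let all of these be independent of each other and of $(U,V)$. Let $Z_{aj}$ count the pairs $(v,i)$ with $i\le\tilde n_v$ and $(\hat\xi_{vi},\hat\zeta_{vi})=(a,j)$. Then $Z\sim\Pois(M)$. Define $\hat X$ in the same way with $i\le n_v$. Let $\hat U_{av}$ and $\hat V_{vj}$ be the letter counts in the first $n_v$ places of $\hat\xi_v$ and $\hat\zeta_v$.

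We edit the first $n_v$ letters of $\hat\xi_v$ into a word $\xi_v$ with counts $(U_{av})_a$. For each letter in surplus, erase a uniformly chosen set of its occurrences, of the size of the surplus. Then fill the gaps with the missing letters in uniformly random order. Independently, edit $\hat\zeta_v$ into a word $\zeta_v$ with counts $(V_{vj})_j$. By symmetry, the edited words are independent and uniform given $(U,V,\hat U,\hat V,\tilde n)$. So they define a copy of $X$ that is independent of $(\hat U,\hat V,\tilde n)$. Set
\[
G_{aj}=(\hat U_{a+}-r_a)q_j+p_a(\hat V_{+j}-n_j)+(\tilde n_+-N)p_aq_j.
\]
Then $G$ is independent of $X$, and $\Pi G=G$.

Fix $a$ and $j$, and write $S=1+\mu_{aj}+M_{aj}$. Let $\Delta_v=U_{av}-\hat U_{av}$, $\Delta'_v=V_{vj}-\hat V_{vj}$ and $\Delta''_v=\tilde n_v-n_v$. These are centred, with variances at most $2Kn_vp_{va}$, $2Kn_vq_{vj}$ and $n_v$.

Pass from $\hat X$ to $X$ by editing the words $\hat\xi_v$ first and the words $\hat\zeta_v$ second. In the first step, exactly $|\Delta_v|$ places gain, or exactly $|\Delta_v|$ places lose, the letter $a$. Given the $\xi$-variables, a binomial number of them carry $j$. In the second step, $|\Delta'_v|$ places gain or lose the letter $j$. Given $U$ and the $\zeta$-variables, a hypergeometric number of them carry $a$. Passing from $\hat X$ to $Z$ adds or removes $|\Delta''_v|$ independent pairs. Subtracting the conditional means,
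\[
X_{aj}-\hat X_{aj}=\sum_v\Delta_vq_{vj}+N_1+\sum_v\Delta'_v\frac{U_{av}}{n_v}+N_2,\qquad Z_{aj}-\hat X_{aj}=\sum_v\Delta''_vp_{va}q_{vj}+N_3,
\]
where
\[
\E N_1^2\le\sum_v\E|\Delta_v|\,q_{vj},\qquad\E N_2^2\le\sum_v\E|\Delta'_v|\,p_{va},\qquad\E N_3^2\le\sum_v\E|\Delta''_v|\,p_{va}q_{vj}.
\]
We have $q_{vj}\le h+\mu_{aj}/r_a\le\delta S$, and likewise $p_{va}\le\delta S$. By Cauchy--Schwarz,
\[
\E N_1^2\le\Bigl(2KM_{aj}\sum_vq_{vj}\Bigr)^{1/2}\le(2Kd\delta)^{1/2}S.
\]
The same bound holds for $N_2$, and $\E N_3^2\le\delta^{1/2}S$. By the definition of $G$, the remainder $E_{aj}+N_1+N_2-N_3$ equals
\[
\sum_v\Delta''_v(p_{va}q_{vj}-p_aq_j)-\sum_v\Delta_v(q_{vj}-q_j)-\sum_v\Delta'_v(p_{va}-p_a)-\sum_v\Delta'_v\Bigl(\frac{U_{av}}{n_v}-p_{va}\Bigr).
\]
In each of these four sums, add up the second moments of the $d$ terms. For the first three, use $(x-y)^2\le|x-y|(x+y)$ for $x,y\ge0$. For the last, use the independence of $\Delta'_v$ and $U$. The totals are at most $2hS$, $2KhS$, $2KhS$ and $2K^2S/\ns$. So each sum has $L^1$ norm at most $K\sqrt{2d\delta S}$, and the lemma follows.
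\end{proof}

Let $\mathcal W$ be the $L^1$-Wasserstein distance for the norm $\nrm\cdot$.

\begin{lem}\label{lem:wass}
Let $X$ be near, let $Z\sim\Pois(M)$, and let $Z^0\sim\Pois(\mu)$ be independent of $X$. Then
\[
\mathcal W(X,\ Z-\Pi Z+\mu)+\mathcal W(Z,\ X+\Pi Z^0-\mu)\lesssim\Lambda^3R^{1/2}\delta^{1/4}.
\]
\end{lem}

\begin{proof}
Nearness gives $1+\mu_{aj}+M_{aj}\le3R\sigma_{aj}^2$. By Lemma~\ref{lem:couple} and \eqref{eq:Pi}, both $\E\nrm E$ and $\E\nrm{\Pi E}$ are $\lesssim\Lambda^3R^{1/2}\delta^{1/4}$. Applying $\Pi$ to $Z=X+G+E$ gives $\Pi Z=\mu+G+\Pi E$. Hence $Z-\Pi Z+\mu=X+E-\Pi E$, which bounds the first term.

Since $G$ is independent of $X$, the second term is at most
\[
\E\nrm E+\mathcal W(G,\ \Pi Z^0-\mu)\le\E\nrm E+\E\nrm{\Pi E}+\mathcal W(\Pi Z,\Pi Z^0).
\]
To bound the last distance, couple two Poisson matrices monotonically in each entry. The entries of their difference are independent, with means $M_{aj}-\mu_{aj}$ and variances $|M_{aj}-\mu_{aj}|$. Its image under $\Pi$ is centred. By \eqref{eq:mean}, the $(a,j)$ entry of this image has variance at most
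\[
3h\bigl(q_j^2\,d\,r_a+p_a^2\,m\,n_j+p_a^2q_j^2\,d\,N\bigr)\le9mdh\,\mu_{aj}.
\]
So $\mathcal W(\Pi Z,\Pi Z^0)\le3(md)^{3/2}\sqrt h$.
\end{proof}

\subsection{Evaluating the Limit Profile}

Number the colours and urns so that $r_1$ and $n_1$ are the largest. We identify a table with its \emph{free} entries, those with $a,j\ge2$. Let $e_{aj}$ be the unit vector of the entry $(a,j)$.

\begin{lem}\label{lem:smooth}
For every free entry with $M_{aj}>0$, we have $\tv{\Law(X+e_{aj})-\Law(X)}\lesssim d\sqrt{Km/M_{aj}}$.
\end{lem}

\begin{proof}
Given $U$ and $V$, the variable $Y_{avj}$ is hypergeometric with mean $U_{av}V_{vj}/n_v$. Also
\[
\Var(U_{av}V_{vj})=\Var(U_{av})\,\E V_{vj}^2+(\E U_{av})^2\Var(V_{vj})\le2Kn_v^3p_{va}q_{vj}.
\]
So $\Var Y_{avj}\le3K\,\E Y_{avj}$, for all indices. Let $Y$ and $Y'$ be two such variables with the same $v$, and with means $y$ and $y'$. Both are at most $n_v$, so
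\begin{equation}\label{eq:prod}
\E|YY'-yy'|\le\E\bigl[|Y-y|Y'\bigr]+y\,\E|Y'-y'|\le2\sqrt{3Kn_vyy'}.
\end{equation}

Swapping two letters of $\zeta_v$ preserves the law of the words. A swap turns two places carrying $(a,1)$ and $(1,j)$ into places carrying $(a,j)$ and $(1,1)$, and it adds $e_{aj}$ to $X$. Summing over pairs of places, for every $f$ with values in $[0,1]$,
\[
\E[Q_+f(X+e_{aj})]=\E[Q_-f(X)],\quad\text{where}\quad Q_+=\sum_v\frac{Y_{av1}Y_{1vj}}{n_v},\quad Q_-=\sum_v\frac{Y_{avj}Y_{1v1}}{n_v}.
\]
Let $Q=\sum_vn_vp_{va}p_{v1}q_{vj}q_{v1}$. By \eqref{eq:prod} and Cauchy--Schwarz, $\E|Q_\pm-Q|\le2\sqrt{3KdQ}$. Therefore
\[
Q\,\bigl|\E f(X+e_{aj})-\E f(X)\bigr|\le\E|Q_+-Q|+\E|Q_--Q|\le4\sqrt{3KdQ}.
\]
Finally, $p_{v1}\ge1/(2m)$ and $q_{v1}\ge1/(2d)$, so $Q\ge M_{aj}/(4md)$.
\end{proof}

\begin{prop}\label{prop:kernels}
There are Markov kernels $\mathsf K$ and $\mathsf K'$, depending only on the margins and on $\delta$, such that every near $(K,h)$-composite table $X$ satisfies
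\[
\tv{\Law(X)\mathsf K-\Pois(M)}+\tv{\Pois(M)\mathsf K'-\Law(X)}\lesssim\Lambda^3\delta^{1/10}.
\]
\end{prop}

\begin{proof}
Let $L_{aj}=\lceil\sigma_{aj}/(4R)\rceil$. Let $B$ be a matrix of independent entries, with $B_{aj}$ uniform on $\{0,\dots,L_{aj}-1\}$, independent of everything else. Write $[\,\cdot\,]$ for entrywise rounding to a nearest integer. The kernel $\mathsf K$ sends $x$ to $[x+\Pi Z^0-\mu]+B$. The kernel $\mathsf K'$ sends $z$ to the free entries of $[z-\Pi z+\mu]+B$.

Rounding at most doubles the distance to a given integer. Translating $B$ by an integer matrix $x$ moves its law by at most $\sum_{a,j}|x_{aj}|/L_{aj}\le4R\nrm x$ in total variation. So Lemma~\ref{lem:wass} gives
\[
\tv{\Law(X)\mathsf K-\Law(Z+B)}+\tv{\Pois(M)\mathsf K'-\Law(X+B)}\lesssim\Lambda^3R^{3/2}\delta^{1/4}=\Lambda^3\delta^{1/10}.
\]
It remains to remove $B$. Only entries with $\sigma_{aj}>4R$ are affected by it, and for these nearness gives $M_{aj}\ge\frac12\sigma_{aj}^2$. A unit shift in such an entry moves $\Law(Z)$ by at most $M_{aj}^{-1/2}$. It moves $\Law(X)$ by $\lesssim d\sqrt{Km}/\sigma_{aj}$, by Lemma~\ref{lem:smooth}. At most $\sigma_{aj}/(4R)$ shifts are needed in that entry. The total cost is thus $\lesssim md^2\sqrt{Km}/R\le\Lambda^3\delta^{1/10}$.
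\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We treat both parts together. In (b), take $K=1$ and condition on the sequence of moves. In (a), take $h=h_t$; there is then nothing to condition on. For non-negative measures, define the overlap $\langle\nu,\nu'\rangle=\sum_x\min\{\nu(x),\nu'(x)\}$. For probability measures it equals $1-\tv{\nu-\nu'}$. It is subadditive and $1$-Lipschitz for the $\ell^1$ norm in each argument, and it does not decrease when a Markov kernel is applied to both.

Split $\Law(X_t)=\nu_1+\nu_2+\nu_3$ according to three cases: $h_t\le h$ and $X_t$ is near; $h_t\le h$ and $X_t$ is not near; $h_t>h$. Split $\E[\Pois(M)]=\tilde\nu_1+\tilde\nu_2+\tilde\nu_3$ likewise. The third parts have mass $\P(h_t>h)$.

Let $\mathcal B$ be the set of matrices $x$ with $|x_{aj}-\mu_{aj}|>\frac12R\sigma_{aj}$ for some $(a,j)$. By Chebyshev's inequality, $\pi$ and $\Pois(\mu)$ each give $\mathcal B$ mass at most $4md/R^2$. If $X_t$ is not near, then $D=|M_{aj}-\mu_{aj}|>R\sigma_{aj}$ for some $(a,j)$. By Lemma~\ref{lem:var}, it then avoids $\mathcal B$ with probability at most $4K(\mu_{aj}+D)/D^2\le8K/R$. The same is true of $\Pois(M)$. Hence $\langle\nu_2,\pi\rangle$ and $\langle\tilde\nu_2,\Pois(\mu)\rangle$ are $\lesssim\Lambda/R$.

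By Lemma~\ref{lem:comp}, Proposition~\ref{prop:kernels} applies to $\pi$ and to each component of $\nu_1$, with the same kernels. Applying $\mathsf K$ gives $\langle\nu_1,\pi\rangle\le\langle\tilde\nu_1,\Pois(\mu)\rangle+C\Lambda^3\delta^{1/10}$. Applying $\mathsf K'$ gives the reverse inequality, with the same error. Adding the errors completes the proof.
\end{proof}

\section{Limit Profile for Homogeneous Systems}\label{sec:hom}

For a stochastic matrix $B$, let $\Dob(B)=\max_{i,i'}\tv{B(i,\cdot)-B(i',\cdot)}$ be its Dobrushin coefficient. This is the $\ell^1$ operator norm of $B$ on real row vectors of sum zero. In particular, $\Dob(P_t)\ge e^{-\gamma t}$. The next lemma is a converse that depends only on the number of urns.

\begin{lem}\label{lem:CH}
Both $\Dob(P_u)$ and $\Dob(P^*_u)$ are at most $2^de^{-\gamma u/(2d)}$. This holds for all $u>0$ for a Poisson schedule, and for all integers $u\ge d-1$ for a constant schedule.
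\end{lem}

\begin{proof}
Let $B$ be stochastic, with spectral radius $\varrho\le1$ on the $(d-1)$-dimensional space of row vectors of sum zero. By the Cayley--Hamilton theorem on this space, $B^{d-1}=\sum_{l=1}^{d-1}c_lB^{d-1-l}$ with real $|c_l|\le\binom{d-1}l\varrho^l$. So $\Dob(B^{d-1})\le2^d\varrho$. Apply this to $B=P_{u/(d-1)}$, or to $B=P_{\lfloor u/(d-1)\rfloor}$, and to its reversal, which has the same spectrum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(a) Take the start from Lemma~\ref{lem:worst}. Suppose first that $e^{-\gamma t}\ge\ns^{-1/4}$. Then $P_t(i,I)-q(I)\ge\frac12\ns^{-1/4}$ for some urn $i$ and some set $I$ of urns. Count the balls of colour $i$ in $I$. The means at time $t$ and in equilibrium differ by at least $\frac12n_i\ns^{-1/4}$. The variances are at most $Kn_i$, both for the urn system and for the Poisson matrices. So both distances are at least $1-CK/\sqrt{\ns}$.

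Otherwise, cut at $u=t/2$, or at $u=\lfloor t/2\rfloor$. Both pieces have length at least $t/3$, and in the constant case at least $d-1$. Lemma~\ref{lem:CH} gives $h_t\le2^de^{-\gamma t/(6d)}\le2^d\ns^{-1/(24d)}$. Now apply Theorem~\ref{thm:B}(a).

(b) The Hellinger affinity of $\Pois(M(t))$ and $\Pois(\mu)$ is $e^{-H(t)/2}$. So their distance lies between $1-e^{-H(t)/2}$ and $\sqrt{H(t)}$. Next,
\[
H(t)=\sum_in_i\sum_j\bigl(\sqrt{P_t(i,j)}-\sqrt{q_j}\bigr)^2
\]
is a weighted sum of squared Hellinger distances. A stochastic matrix $B$ contracts every $f$-divergence, including this one, by the factor $\Dob(B)$ \cite{CIR}. Hence $H(t+u)\le\Dob(P_u)H(t)$. With Lemma~\ref{lem:CH} and part (a), this gives the estimates on $\tmix(\varepsilon)$. Finally,
\[
H(t)\ge\ns\max_i\tv{P_t(i,\cdot)-q}^2\ge\tfrac14\ns e^{-2\gamma t},
\]
which gives the lower bound on $t_\star$.
\end{proof}

For equal urns and normal $P_t$, the second case of (a) improves to $h_t\le\sqrt d\,e^{-\gamma t/3}\le\sqrt d\,\ns^{-1/12}$. The error then tends to zero for $d,K\le\ns^c$, as claimed in the introduction.

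\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $\alpha=k^2/n$. The non-trivial eigenvalue of $P_1$ is $\beta\ge-2k/n$. The entries of $M(t)-\mu$ are $\pm k(1-k/n)\beta^t$, with a plus sign on the diagonal, and $\mu_{11}=\alpha$. By Theorem~\ref{thm:C}(a), it suffices to compare $\tv{\Pois(M(t))-\Pois(\mu)}$ with the claimed formula. We may pass to a subsequence along which $\alpha$, $\sqrt n|\beta|^t$ and $k|\beta|^t$ converge in $[0,\infty]$.

Suppose that $\alpha\to\infty$. Then all $\mu_{ij}\to\infty$, and $\sum_{i,j}(M_{ij}(t)-\mu_{ij})^2/\mu_{ij}=n\beta^{2t}$. By normal approximation, both quantities are $2\Phi(\frac12\sqrt n|\beta|^t)-1+o(1)$.

Suppose that $\alpha$ is bounded, so that $k/n\to0$. If $\beta^t<0$, then $k|\beta|^t\le k(2k/n)^3\to0$, and both quantities tend to $0$. If $k\beta^t\to\infty$, then both tend to $1$. Otherwise, the three entries other than $(1,1)$ have diverging means and bounded shifts, so they contribute $o(1)$.
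\end{proof}

\begin{exm}[Large Random Moves]
Take a balanced system with a fixed number of urns of size $\ns\to\infty$. Let the moves be iid, one per unit time, with one-ball matrices drawn from a fixed, finitely supported law. By the Furstenberg--Kesten theorem \cite{FK}, $t^{-1}\log\lVert P_{0,t}-J/d\rVert_{\mathrm F}$ converges almost surely to a constant $-\chi$. Suppose that $0<\chi<\infty$, and let $t\sim\theta\log\ns$ with $\theta>0$. Then $h_t\to0$ in probability. Also $\sqrt{\ns}\lVert P_{0,t}-J/d\rVert_{\mathrm F}$ tends in probability to $\infty$ if $2\chi\theta<1$, and to $0$ if $2\chi\theta>1$. So Theorem~\ref{thm:B}(b) gives cutoff at time $(\log\ns)/(2\chi)$.
\end{exm}

\begin{exm}[Too Many Urns]\label{ex:square}
Take a balanced system with $d$ urns of size $d$, started as in Lemma~\ref{lem:worst}, and perform the move $A=J$ twice. Then $h_2=0$ and $M=\mu$. Nevertheless, $X_2$ stays at positive distance from $\pi$ as $d\to\infty$.

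To see this, let $S$ count the pairs of balls that share both colour and urn. The table $X_2$ is a sum of $d$ independent uniform permutation matrices. So $S$ is a sum of $\binom d2$ pairwise independent fixed-point counts, and it has mean and variance $\binom d2$. Under $\pi$, its mean is $\binom d2d/(d+1)$. A random transposition changes $S$ by an amount with bounded second moment, and the random-transposition walk on $d^2$ balls has spectral gap $2/d^2$ \cite{DS81}. So $\Var_\pi S\lesssim d^2$. The two means thus differ by order $d$, while both standard deviations are $\lesssim d$. By Cauchy--Schwarz, the distance is bounded below.
\end{exm}

\section{Optimal Error for Two Urns}\label{sec:two}

We return to the classical urn, with $n$ large. By Lemma~\ref{lem:worst}, we may take $X_0=k$. Set
\begin{gather*}
\ka=k/n,\qquad b=1-\ka,\qquad\alpha=k^2/n,\qquad\rho=e^{-2t/n},\qquad\lambda=k\rho,\\
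\eta=\frac{\sqrt{1+\alpha}}k\asymp\frac1k+\frac1{\sqrt n},\qquad s=\frac\lambda{\sqrt{1+\alpha}}=\frac\rho\eta,\qquad\omega=\sqrt{1+\alpha+\lambda}.
\end{gather*}
Note that $\ka\lambda=\alpha\rho$ and $\ka/\omega\le n^{-1/2}\le\eta$. Let $\tilde X_t\sim\Pois(\alpha+\lambda)$. We allow $t=\infty$, for which $X_\infty\sim\pi$ and $\rho=\lambda=s=0$.

\begin{proof}[Outline of Proof]
Both distances are maximal differences of distribution functions. We show that $(X_t-\alpha)/b$ is close in law to $\tilde X_t-\alpha$, with an error that decays in the tails. The two variables live on different lattices, but these nearly coincide where the mass is. For the lower bound, we compute the leading term of the error at a well-chosen time.
\end{proof}

\subsection{Comparison of Distribution Functions}

Let $\LL=\mathbb Z+\frac12-\alpha$. Let $F_t$ be the function that is linear between consecutive points of $\LL$ and satisfies $F_t(x+\frac12-\alpha)=\P(X_t\le x)$ for $x\in\mathbb Z$. Define $\tilde F_t$ from $\tilde X_t$ in the same way.

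\begin{lem}\label{lem:struct}
The variable $X_t$ is a sum of independent Bernoulli variables, with parameters $p_i$ say. Its mean is $\alpha+b\lambda$. With $\rho_2=\rho^{2-2/n}$, its variance is
\begin{equation}\label{eq:v}
v=\frac{\alpha b^2(1-\rho_2)}{1-1/n}+\frac{(1-2\ka)^2kb\,(\rho-\rho_2)}{1-2/n}+k^2b^2(\rho_2-\rho^2).
\end{equation}
Moreover, $\dTV(t)=\max_y\{F_\infty(by)-F_t(by)\}$ and $\dP(t)=\max_y\{\tilde F_\infty(y)-\tilde F_t(y)\}$.
\end{lem}

\begin{proof}
The red balls perform a symmetric exclusion process on the complete graph. For a finite symmetric exclusion process with a deterministic start, the number of particles in any set of sites is a sum of independent Bernoulli variables \cite{BBL,Lig}. Equivalently, its generating function has only real zeros, and this property passes to the limit $t=\infty$.

The moments are computed as in \cite[\S2]{OS}. From $x=\alpha+\bar x$, the chain steps up at rate $2(\ka b-\bar x/n)^2$ and down at rate $2(\ka^2+\bar x/n)(b^2+\bar x/n)$. The difference of the rates is $-2\bar x/n$, which gives the mean. Using their sum,
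\[
v'=-\tfrac4n\bigl(1-\tfrac1n\bigr)v+4\ka^2b^2+\tfrac2n(1-2\ka)^2kb\rho+\tfrac4{n^2}k^2b^2\rho^2,\qquad v(0)=0.
\]
The solution is \eqref{eq:v}.

By reversibility, $\P_k(X_t=x)/\pi(x)=\P_x(X_t=k)/\pi(k)$. This is non-decreasing in $x$, since copies of a birth--death chain can be coupled monotonically. The Poisson likelihood ratio is also non-decreasing. So both distances are attained on half-lines.
\end{proof}

We have $0\le\rho_2-\rho^2\le\frac2n\rho_2\log(1/\rho)\lesssim\rho/n$. So \eqref{eq:v} gives
\begin{equation}\label{eq:mom}
v=(\alpha+\lambda)\bigl(b^2+\mathcal O(\rho+1/n)\bigr)\qquad\text{and}\qquad\sum_ip_i^2=\E X_t-v\lesssim(\ka+\rho)(\alpha+\lambda).
\end{equation}
Fix an absolute constant $\rho_0\in(0,1)$ such that $v\ge\frac18(\alpha+\lambda)$ whenever $\rho\le\rho_0$ and $n$ is large.

\begin{prop}\label{prop:cdf}
If $\rho\le\rho_0$, then $|F_t(by)-\tilde F_t(y)|\lesssim(1+s)\,\eta\,e^{-|y-\lambda|/(4\omega)}$ for all real $y$.
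\end{prop}

\begin{proof}
Let $g(\zeta)=e^\zeta-1-\zeta$, $\psi(\zeta)=\E e^{\zeta(X_t-\E X_t)}$ and $\tilde\psi(\zeta)=e^{(\alpha+\lambda)g(\zeta)}$. For $p\in[0,1]$, compare
\[
e^{-p\zeta}(1-p+pe^\zeta)\qquad\text{and}\qquad e^{p(1-p)g(\zeta)}.
\]
Their difference is entire in $(p,\zeta)$, and it is divisible by $p^2\zeta^3$. Let $\zeta=x+i\theta$ with $|x|\le1$ and $|\theta|\le\pi$. Then both have modulus at most $\exp\{p(1-p)(x^2-c\theta^2)\}$. For the second this follows from $\operatorname{Re}g(\zeta)=g(x)-e^x(1-\cos\theta)$. For the first, its value at $\zeta=x$ is at most $1+p(1-p)x^2$, and the remaining factor is the characteristic function of a Bernoulli variable with variance at least $p(1-p)/e$. Replacing the factors of $\psi$ one at a time,
\begin{equation}\label{eq:tele}
|\psi(\zeta)|\le e^{v(x^2-c\theta^2)}\qquad\text{and}\qquad|\psi(\zeta)-e^{vg(\zeta)}|\lesssim|\zeta|^3e^{v(x^2-c\theta^2)}\sum_ip_i^2.
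\end{equation}

Now let $z=\tau+iu$ with $\tau=\pm1/(2\omega)$. For $|u|\le b\pi$ we have $b^2g(z/b)-g(z)=\mathcal O(\ka|z|^3)$. Also $\rho+1/n\le(1+s)\eta$. Together with \eqref{eq:mom} and \eqref{eq:tele}, this gives
\begin{equation}\label{eq:psi}
|\psi(z/b)-\tilde\psi(z)|\lesssim\omega^2\bigl((1+s)\eta|z|^2+(\ka+\rho)|z|^3\bigr)e^{-c\omega^2u^2}.
\end{equation}
Both $|\psi(z/b)|$, for $|u|\le b\pi$, and $|\tilde\psi(z)|$, for $|u|\le\pi$, are $\lesssim e^{-c\omega^2u^2}$. Define the real functions
\[
T_t(y)=\frac1{2\pi}\int_{-b\pi}^{b\pi}\frac{\psi(z/b)\,e^{-z(y-\lambda)}}{2b\sinh(z/(2b))}\,du\qquad\text{and}\qquad\tilde T_t(y)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\tilde\psi(z)\,e^{-z(y-\lambda)}}{2\sinh(z/2)}\,du.
\]
For an integer $w$, the function $e^{\zeta w}/(e^\zeta-1)$ equals $\sum_{x<w}e^{\zeta x}$ if $\operatorname{Re}\zeta>0$, and $-\sum_{x\ge w}e^{\zeta x}$ if $\operatorname{Re}\zeta<0$. So Fourier inversion gives
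\begin{equation}\label{eq:inv}
T_t(y)=\mathbf 1\{\tau>0\}-F_t(by)\ \text{ on }\LL/b,\qquad\tilde T_t(y)=\mathbf 1\{\tau>0\}-\tilde F_t(y)\ \text{ on }\LL.
\end{equation}

The reciprocals of the two denominators are $\lesssim1/|z|$, and they differ by $\mathcal O(\ka|z|)$. For $j\in\{1,2\}$ we have $\int|z|^je^{-c\omega^2u^2}du\lesssim\omega^{-j-1}$. The difference of the denominators and the range $b\pi\le|u|\le\pi$ therefore contribute $\lesssim\ka\omega^{-2}e^{-\tau(y-\lambda)}$ to $|T_t-\tilde T_t|$. Using \eqref{eq:psi} for the rest, and differentiating under the integral,
\[
|T_t(y)-\tilde T_t(y)|\lesssim(1+s)\,\eta\,e^{-\tau(y-\lambda)}\qquad\text{and}\qquad|T_t''(y)|+|\tilde T_t''(y)|\lesssim\omega^{-2}e^{-\tau(y-\lambda)}.
\]

A function differs from its linear interpolation along one of our lattices by $\lesssim$ the distance to the lattice times the local maximum of its absolute second derivative. A point $y$ of either $\LL$ or $\LL/b$ is within $2\ka|y|$ of the other lattice. For such a point, choose $\tau$ with the sign of $y-\lambda$. Then \eqref{eq:inv} gives
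\[
|F_t(by)-\tilde F_t(y)|\lesssim\bigl((1+s)\eta+\ka|y|\,\omega^{-2}\bigr)e^{-|y-\lambda|/(2\omega)}.
\]
Since $\ka/\omega\le\eta$ and $|y|/\omega\le s+|y-\lambda|/\omega$, the claim holds on $\LL\cup(\LL/b)$. Consecutive points of this set are at most $1$ apart, and $F_t(by)-\tilde F_t(y)$ is linear between them.
\end{proof}

\subsection{Evaluating the Error}

The mass function of $\tilde X_t$ is at least that of $\tilde X_\infty$ exactly at the points $x\ge x_\star$, where
\begin{equation}\label{eq:cross}
x_\star=\lambda/\log(1+\lambda/\alpha)\le\alpha+\tfrac12\lambda.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:A}]
First let $\rho\le\rho_0$. Apply Proposition~\ref{prop:cdf} at times $t$ and $\infty$. If $s\le10$, the bound follows at once from Lemma~\ref{lem:struct}. So let $s>10$, and set
\[
O(y)=F_t(by)+1-F_\infty(by)\qquad\text{and}\qquad\tilde O(y)=\tilde F_t(y)+1-\tilde F_\infty(y).
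\]
Their minima are $1-\dTV(t)$ and $1-\dP(t)$. Let $y_1=0.9\lambda$. Since $\lambda/\omega\ge s/\sqrt{1+s}$, the exponential in Proposition~\ref{prop:cdf} absorbs the factor $1+s$ when $y\le y_1$. Hence
\begin{equation}\label{eq:left}
|F_t(by)-\tilde F_t(y)|+|O(y)-\tilde O(y)|\lesssim\eta\qquad\text{for }y\le y_1.
\end{equation}

We claim that $1-\dP(t)\le\tilde F_t(y_1)$. Let $x_1=\lceil\alpha+\frac12\lambda\rceil$. By a geometric series and \eqref{eq:cross},
\[
\P(\tilde X_\infty>x_1)\le(2\alpha/\lambda)\,\P(\tilde X_\infty=x_1)\le(2\alpha/\lambda)\,\P(\tilde X_t=x_1).
\]
The mass function of $\tilde X_t$ is non-decreasing up to $\alpha+\lambda$, so
\[
\tilde F_t(y_1)\ge\P(\tilde X_t\le x_1)+(0.4\lambda-3)\,\P(\tilde X_t=x_1).
\]
As $s>10$, we have $0.4\lambda-3\ge2\alpha/\lambda$. Thus $\tilde F_t(y_1)\ge\P(\tilde X_t\le x_1)+\P(\tilde X_\infty>x_1)$, which proves the claim.

By the claim, $\tilde O$ attains its minimum in $y\le y_1$. So \eqref{eq:left} gives $\min O\le\min\tilde O+C\eta$. Conversely, $O(y)\ge\min\tilde O-C\eta$ for $y\le y_1$, by \eqref{eq:left}. For $y>y_1$,
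\[
O(y)\ge F_t(by_1)\ge\tilde F_t(y_1)-C\eta\ge\min\tilde O-C\eta.
\]
This proves the bound for $\rho\le\rho_0$.

At $\rho=\rho_0$ we have $s=\rho_0/\eta$. The Hellinger affinity then gives $1-\dP(t)\le\exp\{-s^2/(8+8s)\}\lesssim\eta$. So both distances are at least $1-C\eta$ at that time. By monotonicity, they are so at all earlier times.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:A}]
It suffices to show that every sequence of pairs $(n,k)$ with $n\to\infty$ has a subsequence along which, at suitable times, $(\dTV(t)-\dP(t))/\eta$ is bounded below by a positive number. There are three cases.

\smallskip\emph{Case 1: $k$ is constant.} Then $\dTV(0)\to1$, while $\dP(0)\to1-e^{-k}$.

\smallskip\emph{Case 2: $k\to\infty$ and $\alpha\to\alpha_0<\infty$.} Here $\eta\asymp1/k$. Choose $t$ so that $\lambda$ is a constant larger than $2\alpha_0$. If $\alpha_0>0$, take it so large that $x=\lfloor x_\star\rfloor\ge\alpha$. By \eqref{eq:v},
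\[
\E X_t=\alpha+\lambda-\alpha\lambda/k\qquad\text{and}\qquad\sum_ip_i^2=\bigl(2\alpha^2+4\alpha\lambda+\lambda^2+o(1)\bigr)/k.
\]
In particular, $\max_ip_i\to0$. So, uniformly on $|z|\le1$,
\[
\E z^{X_t}=e^{(\alpha+\lambda)(z-1)}\Bigl(1-\frac{\alpha\lambda}k(z-1)-\frac{2\alpha^2+4\alpha\lambda+\lambda^2}{2k}(z-1)^2+o(1/k)\Bigr).
\]
The same holds for $X_\infty$, with $\lambda=0$. The set $\{0,\dots,x\}$ is optimal for $\dP(t)$, and $x$ is bounded. Use this set to bound $\dTV(t)$ from below. Extracting coefficients,
\[
k\bigl(\dTV(t)-\dP(t)\bigr)\ge\Bigl(\frac{2\alpha^2+4\alpha\lambda+\lambda^2}2\Bigl(1-\frac x{\alpha+\lambda}\Bigr)-\alpha\lambda\Bigr)\P(\tilde X_t=x)+\alpha(x-\alpha)\P(\tilde X_\infty=x)-o(1).
\]
The second term is non-negative or tends to zero. By \eqref{eq:cross}, the first term is at least
\[
\frac{\lambda(\lambda^2-2\alpha^2)}{4(\alpha+\lambda)}\,e^{-\alpha-\lambda},
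\]
which has a positive limit.

\smallskip\emph{Case 3: $\alpha\to\infty$.} Here $\eta\sim n^{-1/2}$. Choose $y_0\in\LL/b$ with $y_0\sim\sqrt\alpha$, and let $x$ be an integer nearest to $\alpha+y_0$. Choose $t$ so that $x_\star=x$. Then $\lambda\sim2\sqrt\alpha$ and $\rho\sim2/\sqrt n$. We use the functions from the proof of Proposition~\ref{prop:cdf}, with $\tau>0$, at times $t$ and $\infty$. At these two times, $(y_0-\lambda)/\omega$ tends to $\upsilon=-1$ and to $\upsilon=1$, respectively. Substitute $z=\xi/\omega$, so that $\operatorname{Re}\xi=\frac12$. On this line,
\begin{equation}\label{eq:herm}
\frac1{2\pi i}\int\xi\,e^{\xi^2/2-\xi\upsilon}\,d\xi=\upsilon\varphi(\upsilon)\qquad\text{and}\qquad\frac1{2\pi i}\int\xi^2e^{\xi^2/2-\xi\upsilon}\,d\xi=(\upsilon^2-1)\varphi(\upsilon)=0.
\end{equation}

By dominated convergence, $\alpha(\tilde T_t-\tilde T_\infty)''\to-2\varphi(1)$ uniformly on $[y_0-1,y_0+1]$. So $\tilde T_t-\tilde T_\infty$ is eventually concave there. By \eqref{eq:inv} and the choice of $t$, it equals $\dP(t)$ at both points $x\pm\frac12-\alpha$, and $y_0$ lies between them. Hence $(\tilde T_t-\tilde T_\infty)(y_0)\ge\dP(t)$. On the other hand, $\dTV(t)\ge(T_t-T_\infty)(y_0)$. Therefore
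\begin{equation}\label{eq:low}
\dTV(t)-\dP(t)\ge(T_t-\tilde T_t)(y_0)-(T_\infty-\tilde T_\infty)(y_0).
\end{equation}

At either time, $\log\psi(z/b)-\log\tilde\psi(z)$ is analytic on a fixed disc around $0$. It is $\mathcal O((\ka+\rho)\omega^2)$ there, by \eqref{eq:mom} and the comparison of Bernoulli factors above. Its Taylor series begins with $\frac12(v/b^2-\alpha-\lambda)z^2$. Since $(\ka+\rho)/\omega\lesssim n^{-1/2}$, Cauchy's estimates show that, along a subsequence and for each fixed $\xi$,
\[
\sqrt n\,\bigl(\log\psi(z/b)-\log\tilde\psi(z)\bigr)\to\tfrac12A\xi^2+A'\xi^3,\qquad\text{where}\quad A=\lim\frac{\sqrt n}\alpha\Bigl(\frac v{b^2}-\alpha-\lambda\Bigr),
\]
and $A'$ is finite. The bound \eqref{eq:psi} provides domination, and the terms of size $\ka\omega^{-2}$ are $o(n^{-1/2})$. By \eqref{eq:herm}, the constant $A'$ drops out, and $\sqrt n\,(T-\tilde T)(y_0)\to\frac12A\upsilon\varphi(1)$ at either time.

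Finally, \eqref{eq:v} gives
\[
\frac v{b^2}-\alpha-\lambda=-\frac{3-4\ka}b\,\ka\lambda+\mathcal O\Bigl(\lambda\rho+\frac{\alpha\log n}n\Bigr).
\]
So $A=0$ at time $\infty$, and $A=-2\lim(3-4\ka)/b\le-2$ at time $t$. By \eqref{eq:low},
\[
\liminf\sqrt n\,\bigl(\dTV(t)-\dP(t)\bigr)\ge\varphi(1)>0.\qedhere
\]
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{ABB+22}\small

\bibitem[ABB+22]{ABB} J.~S.~Alameda, C.~Bang, Z.~Brennan, D.~P.~Herzog, J.~Kritschgau and E.~Sprangel (2022). Cutoff in the Bernoulli--Laplace model with $O(n)$ swaps. arXiv:2203.08647.

\bibitem[BX99]{BX} A.~D.~Barbour and A.~Xia (1999). Poisson perturbations. \emph{ESAIM Probab. Statist.} \textbf{3}.

\bibitem[BBL09]{BBL} J.~Borcea, P.~Br\"and\'en and T.~M.~Liggett (2009). Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} \textbf{22}.

\bibitem[Che26]{Chen} J.~P.~Chen (2026). Canonical local equilibrium and cutoff profiles for the symmetric exclusion process on discrete tori. arXiv:2609.10304.

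\bibitem[CIR+93]{CIR} J.~E.~Cohen, Y.~Iwasa, G.~Rautu, M.~B.~Ruskai, E.~Seneta and G.~Zbaganu (1993). Relative entropy under mappings by stochastic matrices. \emph{Linear Algebra Appl.} \textbf{179}.

\bibitem[DS81]{DS81} P.~Diaconis and M.~Shahshahani (1981). Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57}.

\bibitem[DS87]{DS87} P.~Diaconis and M.~Shahshahani (1987). Time to reach stationarity in the Bernoulli--Laplace diffusion model. \emph{SIAM J. Math. Anal.} \textbf{18}.

\bibitem[EN20]{EN} A.~Eskenazis and E.~Nestoridi (2020). Cutoff for the Bernoulli--Laplace urn model with $o(n)$ swaps. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{56}.

\bibitem[FK60]{FK} H.~Furstenberg and H.~Kesten (1960). Products of random matrices. \emph{Ann. Math. Statist.} \textbf{31}.

\bibitem[GHS25]{GHS} R.~Goenka, J.~Hermon and D.~Schmid (2025). Cutoff for generalised Bernoulli--Laplace urn models. arXiv:2511.10630.

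\bibitem[GP26]{GP} R.~Goenka and K.-I.~Prodromidis (2026). Cutoff profile for the balanced generalized Bernoulli--Laplace model. arXiv:2610.28550.

\bibitem[GHH+23]{GHH} T.~Griffin, B.~Hall, J.~Hebner, D.~Herzog, D.~Selyuzhitsky, K.~Wong and J.~Wright (2023). Cutoff in the Bernoulli--Laplace model with unequal colors and urn sizes. arXiv:2308.08676.

\bibitem[HKS26]{HKS} J.~Hermon, G.~Kozma and J.~Salez (2026). Universality of cutoff for the exclusion process. arXiv:2609.31187.

\bibitem[JS24]{JS} V.~Jain and M.~Sawhney (2024). Hitting time mixing for the random transposition walk. arXiv:2410.23944.

\bibitem[LL11]{LL} H.~Lacoin and R.~Leblond (2011). Cutoff phenomenon for the simple exclusion process on the complete graph. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{8}.

\bibitem[LC86]{LC} L.~Le~Cam (1986). \emph{Asymptotic Methods in Statistical Decision Theory}. Springer.

\bibitem[Lig09]{Lig} T.~M.~Liggett (2009). Distributional limits for the symmetric exclusion process. \emph{Stochastic Process. Appl.} \textbf{119}.

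\bibitem[NW19]{NW} E.~Nestoridi and G.~White (2019). Shuffling large decks of cards and the Bernoulli--Laplace urn model. \emph{J. Theoret. Probab.} \textbf{32}.

\bibitem[OS24]{OS} S.~Olesker-Taylor and D.~Schmid (2024). Limit profile for the Bernoulli--Laplace urn. arXiv:2409.07900.

\bibitem[RR15]{RR} A.~R\"ollin and N.~Ross (2015). Local limit theorems via Landau--Kolmogorov inequalities. \emph{Bernoulli} \textbf{21}.

\bibitem[Sca97]{Sca} F.~Scarabotti (1997). Time to reach stationarity in the Bernoulli--Laplace diffusion model with many urns. \emph{Adv. in Appl. Math.} \textbf{18}.

\bibitem[She26]{Shen} J.~Shen (2026). The cutoff profile for random transpositions on repeated cards in the full range of parameters. arXiv:2604.23890.

\bibitem[Tey20]{Tey} L.~Teyssier (2020). Limit profile for random transpositions. \emph{Ann. Probab.} \textbf{48}.

\end{thebibliography}

\end{document}
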